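\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Eigenvalue bounds in terms of semigroup differences from a single
operator inequality, and application to Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Demuth-Katriel inequalities, which bound the
moments of the negative eigenvalues of a self-adjoint operator $B$ by the trace
norm or the Hilbert-Schmidt norm of $e^{-tB}-e^{-tA}$, where $A\geq 0$. The
proof consists of taking the trace in one operator inequality. It yields the
best constants and the endpoint exponents, and the discreteness of the negative
spectrum comes out as a conclusion. Only the spectral theorem and the definition
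of the trace are used. We also recover the resolvent-weighted versions of the
inequalities and the bounds underlying their application to Schr\"odinger
operators.
\end{abstract}

\section{Introduction}

Let $A$ and $B$ be self-adjoint operators in a complex Hilbert space, with
$\sigma(A)\subset[0,\infty)$, and write $D_t=e^{-tB}-e^{-tA}$ and
$\sigma^-(B)=\sigma(B)\cap(-\infty,0)$. The main result of Demuth and Katriel
\cite[Theorems 4 and 7]{dk} is the pair of inequalities
\begin{align}
\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma
&\leq C_{tr}(\gamma)\,t^{-\gamma}\|D_t\|_{tr},&&\gamma>1,\label{dk1}\\
\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma
&\leq C_{HS}(\gamma)\,t^{-\gamma}\|D_t\|_{HS}^2,&&\gamma>2,\label{dk2}
\end{align}
in which eigenvalues are repeated according to multiplicity. They obtained it by
applying Jensen's formula to a perturbation determinant and estimating several
integrals over the unit disk.

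Hansmann \cite{h1} reached $\gamma=1$ in (\ref{dk1}) by means of Krein's spectral
shift function. Later \cite[Section 2]{h2}, from a variant of a theorem of Kato
\cite{kato}, he derived
\begin{equation}\label{hans}
\sum_{\lambda\in\sigma^-(B)}(e^{t|\lambda|}-1)^p\leq\|D_t\|_{S_p}^p,\qquad p>0.
\end{equation}
This is the simplest earlier route to (\ref{dk1}) and (\ref{dk2}) that we know
of. It needs Weyl's theorem on the essential spectrum, together with spectral
mapping, to produce a sequence of eigenvalues. These are then estimated one at a
time. Either they are compared with singular values by the min-max principle,
or, following Bouldin \cite{bouldin}, $D_t$ is tested on a Schur basis (here, a
basis of eigenvectors) and the variational formula for Schatten norms is invoked.

Our method dispenses with both stages. With $B_-=\max(-B,0)$, and with $P$ the
spectral projection of $B$ for $(-\infty,0)$, we take the trace in the operator
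inequality
$$0\leq e^{tB_-}-I\leq PD_tP.$$
The estimate involves no eigenvectors, singular values or compactness, and no
theorem of perturbation theory. For a bounded operator $T\geq0$ and an
orthonormal basis $(e_i)$, let $\tr T=\sum_i\langle Te_i,e_i\rangle\in[0,\infty]$.
For any bounded $T$ we have, by definition, $\|T\|_{tr}=\tr|T|$ and
$\|T\|_{HS}^2=\tr T^*T$. We need only the following rules.

\begin{lemma}\label{rules}
The trace is independent of the basis, and for bounded operators:

(a) $\tr S\leq\tr T$ if $0\leq S\leq T$;

(b) $\tr T^*T=\tr TT^*$;

(c) $\tr PTP\leq\tr T$ if $T\geq0$ and $P$ is an orthogonal projection.
\end{lemma}

Independence of the basis and (b) come from Parseval's identity
$\sum_i\|Te_i\|^2=\sum_{i,j}|\langle Te_i,f_j\rangle|^2=\sum_j\|T^*f_j\|^2$, for
two orthonormal bases. The other rules hold term by term, (c) in a basis adapted
to $P$.

The ingredients are old. Comparing with the edge of the unperturbed spectrum is
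also the first step of the min-max argument in \cite{h2}, and compressing to a
spectral subspace is familiar from Ky Fan's principle for sums of eigenvalues
\cite{fan}. Our point is that, for the two norms treated in \cite{dk}, nothing
further is required. The sharp forms of (\ref{dk1}) and (\ref{dk2}) that we
obtain also follow from (\ref{hans}), so what we offer is the proof rather than
the statements.

Inequality (\ref{dk1}) is proved in Section \ref{trace} (Theorem \ref{main1}) and
inequality (\ref{dk2}) in Section \ref{hs} (Theorem \ref{main2}). Those two
proofs use nothing that comes after them. The rest of each section shows that
the constant is optimal and recovers the resolvent-weighted inequality of
\cite{dk}, again without determinants. In Section \ref{schr} we treat
Schr\"odinger operators.

\section{Moment bounds in terms of the trace norm of the semigroup difference}
\label{trace}

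Whenever $D_t$ is bounded, so is $e^{-tB}$, and hence so is $B_-$. It is enough
to bound $\tr B_-^\gamma$. Indeed, if this trace is finite, then
$s^\gamma\chi_{(-\infty,-s)}(B)\leq B_-^\gamma$ shows that
$\chi_{(-\infty,-s)}(B)$ has finite rank for every $s>0$. Thus $\sigma^-(B)$
consists of eigenvalues of finite multiplicity, with no accumulation point other
than $0$, and
\begin{equation}\label{sum}
\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma=\tr B_-^\gamma.
\end{equation}
We set
$$C(\gamma)=\sup_{x>0}\frac{x^\gamma}{e^x-1}.$$
This is finite for $\gamma\geq1$, and $C(1)=1$.

\begin{theorem}\label{main1}
Suppose that $A,B$ are self-adjoint, $\sigma(A)\subset[0,\infty)$, and $D_t$ is
of trace class for some $t>0$. Then, for every $\gamma\geq1$,
$$\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma
\leq C(\gamma)\,t^{-\gamma}\|D_t\|_{tr}.$$
\end{theorem}

\begin{proof}
Since $e^{-tA}\leq I$, we have $e^{-tB}-I\leq D_t$. Multiplying on both sides by
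$P=\chi_{(-\infty,0)}(B)$ gives
\begin{equation}\label{key}
0\leq e^{tB_-}-I\leq PD_tP.
\end{equation}
Therefore $(tB_-)^\gamma\leq C(\gamma)(e^{tB_-}-I)\leq C(\gamma)P|D_t|P$. Take
the trace, using Lemma \ref{rules}(a),(c) and (\ref{sum}).
\end{proof}

Demuth and Katriel asked for the best constant in (\ref{dk1}), and showed that
it is at least $C(\gamma)$ \cite[Proposition 1]{dk}. Their lower bound is
therefore the answer; for instance, $C(2)=0.647\ldots$ We repeat their example
and add an explicit upper bound.

\begin{proposition}\label{best}
For $\gamma\geq1$, the constant in Theorem \ref{main1} cannot be lowered, and
$C(\gamma)\leq\Gamma(\gamma+1)$.
\end{proposition}

\begin{proof}
For $A=0$ and $B=-x/t$ on $\Complex$, with $x>0$, the moment is $(x/t)^\gamma$
and $D_t=e^x-1$. This gives the first claim. For the second, integrate
$$y^{\gamma-1}\leq e^y\int_y^\infty u^{\gamma-1}e^{-u}\,du\leq\Gamma(\gamma)e^y$$
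over $0<y<x$, to get $x^\gamma\leq\Gamma(\gamma+1)(e^x-1)$.
\end{proof}

In particular we recover \cite[Theorem 3]{dk}, where the constant is
$\Gamma(\gamma+1)\zeta(\gamma-1)$ and $\gamma>2$. The weighted inequality
\cite[Theorem 2]{dk}, from which (\ref{dk1}) was originally deduced, is also a
consequence of Theorem \ref{main1}. To state it, put $D=D_1$ and
\begin{equation}\label{neumann}
G(z)=[I-ze^{-A}]^{-1}D=\sum_{n\geq0}z^ne^{-nA}D,\qquad|z|<1.
\end{equation}

\begin{theorem}\label{w1}
Let the hypotheses of Theorem \ref{main1} hold with $t=1$, and let
$M_1(r)=\frac1{2\pi}\int_0^{2\pi}\|G(re^{i\theta})\|_{tr}\,d\theta$. Then
$\sum_{\lambda\in\sigma^-(B)}|\lambda|\leq M_1(r)$ for every $0<r<1$, and, for
$\gamma>1$,
$$\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma
\leq\gamma(\gamma-1)\int_0^1|\log r|^{\gamma-2}M_1(r)\,dr.$$
\end{theorem}

\begin{proof}
By (\ref{neumann}), the mean of $G$ over the circle $|z|=r$ is $D$, so
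$\|D\|_{tr}\leq M_1(r)$. For $\gamma>1$ we have
$\gamma(\gamma-1)\int_0^1|\log r|^{\gamma-2}dr=\Gamma(\gamma+1)\geq C(\gamma)$.
Both claims now follow from Theorem \ref{main1}.
\end{proof}

\section{Moment bounds in terms of the Hilbert-Schmidt norm of the semigroup
difference}\label{hs}

The Hilbert-Schmidt case is obtained by using (\ref{key}) twice.

\begin{theorem}\label{main2}
Suppose that $A,B$ are self-adjoint, $\sigma(A)\subset[0,\infty)$, and $D_t$ is
Hilbert-Schmidt for some $t>0$. Then, for every $\gamma\geq2$,
$$\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma
\leq C(\gamma/2)^2\,t^{-\gamma}\|D_t\|_{HS}^2.$$
\end{theorem}

\begin{proof}
Write (\ref{key}) as $0\leq X\leq Y$. Then $Y^2=PD_tPD_tP\leq PD_t^2P$, so by
Lemma \ref{rules},
$$\tr X^2\leq\tr X^{1/2}YX^{1/2}=\tr Y^{1/2}XY^{1/2}\leq\tr Y^2
\leq\|D_t\|_{HS}^2.$$
The scalar inequality $x^\gamma\leq C(\gamma/2)^2(e^x-1)^2$, $x\geq 0$, gives
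$(tB_-)^\gamma\leq C(\gamma/2)^2X^2$. Take the trace and use (\ref{sum}).
\end{proof}

This completes the proof of (\ref{dk1}) and (\ref{dk2}). The example in
Proposition \ref{best} shows that $C(\gamma/2)^2$ is optimal. Letting
$x\to0$ in it shows that neither theorem extends to smaller $\gamma$.

The weighted inequality \cite[Theorem 6]{dk} covers all $\gamma\geq1$, including
exponents for which (\ref{hans}) with $p=2$ gives no bound. It too is the trace
of an operator inequality. We obtain it with an extra factor $\frac12$, which can
also be gained by using regularized determinants as in \cite{dk2}.

\begin{theorem}\label{w2}
Let the hypotheses of Theorem \ref{main2} hold with $t=1$, and let
$M_2(r)=\frac1{2\pi}\int_0^{2\pi}\|G(re^{i\theta})\|_{HS}^2\,d\theta$. Then
$\sum_{\lambda\in\sigma^-(B)}|\lambda|\leq\frac12\lim_{r\to1}M_2(r)$, and, for
$\gamma>1$,
$$\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma
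\leq\frac{\gamma(\gamma-1)}2\int_0^1r|\log r|^{\gamma-2}M_2(r)\,dr.$$
\end{theorem}

\begin{proof}
By Theorem \ref{main2} the negative spectrum of $B$ is discrete. Fix $s>0$ and
put $r=e^{-s}$, $S=re^{-A}$, $T=re^{-B}$ and $Q=(I-S^2)^{-1}$. Parseval's
identity and (\ref{neumann}) give
$$M_2(r)=\sum_{n\geq0}r^{2n}\|e^{-nA}D\|_{HS}^2=\tr DQD.$$
In particular $M_2$ is nondecreasing. Multiplying out, with $SQ=QS$ and
$Q-SQS=I$, one verifies Hua's identity \cite{hua}:
$$(T-S)Q(T-S)-(T^2-I)=(I-TS)Q(I-ST).$$
The right-hand side is non-negative, so $e^{-2(B+s)}-I\leq r^2DQD$. Multiply on
both sides by $P_s=\chi_{(-\infty,-s)}(B)$ and use $2x\leq e^{2x}-1$. This gives
$2(B+s)_-\leq r^2P_sDQDP_s$, and taking the trace,
$$2\sum_{\lambda\in\sigma^-(B)}\max(|\lambda|-s,0)\leq e^{-2s}M_2(e^{-s}).$$
For the first claim let $s\to0$. For the second, multiply by
$\frac12\gamma(\gamma-1)s^{\gamma-2}$ and integrate over $s>0$, using
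$\gamma(\gamma-1)\int_0^xs^{\gamma-2}(x-s)\,ds=x^\gamma$.
\end{proof}

\section{Application to Schr\"odinger operators}\label{schr}

A function $W$ on $\Real^d$ is in the Kato class if
$\sup_x\int_0^t(e^{s\Delta}|W|)(x)\,ds\to0$ as $t\to0$. Let $V$ be a Kato
potential, meaning that $U=\max(-V,0)$ is in this class and $\max(V,0)$ is
locally in it. We use the standard fact \cite[Section B.7]{simon} that the form
sum $B=-\Delta+V$ is bounded below, and that $e^{-tB}$ has, for each $t>0$, a
bounded continuous symmetric kernel $k_t(x,y)\geq0$, with
$\int k_t(x,y)^2dy=k_{2t}(x,x)$.

The eigenvalue bounds of \cite[Section 4]{dk} come from reducing to $V=-U$ and
combining (\ref{dk2}) with two estimates of $\|D_t\|_{HS}$ from \cite{dvc}. This
yields, for $q=1,2$ and $\gamma>2$,
\begin{equation}\label{old}
\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma
\leq\frac2q\,C_{HS}(\gamma)\,t^{q-\gamma}\int_{\Real^d}k_{2t}(x,x)U(x)^q\,dx,
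\end{equation}
after which only the kernel remains to be estimated. By Theorem \ref{main2}, one
may take $C_{HS}(\gamma)=C(\gamma/2)^2$ throughout. One can also avoid the
estimates of \cite{dvc}, by making the comparison (\ref{key}) for the generators
instead of the semigroups.

\begin{theorem}\label{sch}
Let $V$ be a Kato potential with $U\in L^q(\Real^d)$, where $q\geq1$. Then, for
every $\gamma\geq q$ and $t>0$, with the convention $0^0=1$,
$$\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma
\leq\Big(\frac{\gamma-q}{2et}\Big)^{\gamma-q}
\int_{\Real^d}k_{2t}(x,x)U(x)^q\,dx.$$
\end{theorem}

\begin{proof}
The operator $K=U^{q/2}e^{-tB}$ is Hilbert-Schmidt, and $\|K\|_{HS}^2$ is the
integral on the right-hand side. Let $f$ be a unit vector in the range of $P$.
Since $B\geq-U$ in the sense of forms, H\"older's inequality gives
$$\langle B_-f,f\rangle^q\leq\Big(\int U|f|^2\Big)^q\leq\int U^q|f|^2
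=\|Ke^{-tB_-}f\|^2.$$
Summing over an orthonormal basis of the range of $\chi_{(-\infty,-s)}(B)$ shows
that this range is finite-dimensional for each $s>0$. So $\sigma^-(B)$ is
discrete. If $Bf=\lambda f$, the same inequality gives
$$|\lambda|^\gamma\leq|\lambda|^{\gamma-q}e^{-2t|\lambda|}\|Kf\|^2
\leq\Big(\frac{\gamma-q}{2et}\Big)^{\gamma-q}\|Kf\|^2,$$
and we sum over an orthonormal system of eigenvectors.
\end{proof}

We end by comparing this with (\ref{old}). For $q=1,2$ and $x>0$ we have
$(1-e^{-x})^2\leq x^q$, so that, for $\gamma>2$,
$$\Big(\frac{\gamma-q}{2e}\Big)^{\gamma-q}=\sup_{x>0}x^{\gamma-q}e^{-2x}
\leq\sup_{x>0}\frac{x^\gamma}{(e^x-1)^2}=C(\gamma/2)^2\leq C_{HS}(\gamma).$$
Thus Theorem \ref{sch} implies (\ref{old}), and it allows every $\gamma\geq1$
when $U\in L^1(\Real^d)$.

\end{document}
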